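\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{enumerate}

\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}\ }{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{{\mathbb E}\,}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\ii}{{\mathbb I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\tod}{\xrightarrow{d}}
\DeclareMathOperator{\emb}{emb}

\title{On subgraph counts under local weak convergence:\\ a short proof of a theorem of Kurauskas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kurauskas showed that a single degree moment decides whether the local weak limit of a graph sequence gives the correct asymptotic counts of all connected subgraphs of a given order. His proof uses a homomorphism inequality of Sidorenko, and the later proof of Janson and Kurauskas uses an extension of that inequality. We give a self-contained proof that needs neither: it is enough to count each copy of a subgraph from its vertex of largest degree.

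The argument also covers random graphs, and it yields Sidorenko's inequality as a by-product.

\smallskip

\emph{keywords}: local weak limit, subgraph count, degree moment, uniform integrability
\end{abstract}

\section{Introduction}
\label{sec.intro}

All graphs below are simple and undirected, and $d_G(v)$ stands for the degree of $v$ in $G$. Marking one vertex $v$ of $G$, the \emph{root}, gives a \emph{rooted graph} $(G,v)$. Its \emph{ball} $B_r(G,v)$ is the subgraph induced by the vertices within distance $r$ of $v$, again rooted at $v$. Connected rooted graphs with all degrees finite, taken up to root-preserving isomorphism $\cong$, form a metric space $\cG_*$. Two distinct elements are at distance $2^{-r}$, where $r$ is the largest radius at which their balls are isomorphic.

Let $G_1,G_2,\dots$ be finite graphs with at least one vertex each, and let $v_n^*$ be a uniformly random vertex of $G_n$. We regard $(G_n,v_n^*)$ as an element of $\cG_*$ by keeping only the component of the root. A random element $G^*$ of $\cG_*$ is the \emph{local weak limit} of the sequence \cite{aldoussteele,benjaminischramm}, written $(G_n,v_n^*)\tod G^*$, if $\E f(G_n,v_n^*)\to\E f(G^*)$ for all bounded continuous $f:\cG_*\to\mathbb{R}$. We need only one consequence of this definition. Call $f:\cG_*\to\mathbb{R}$ \emph{local} if it is determined by the ball of some fixed radius. In that case $g\circ f$ is bounded and continuous for every bounded $g:\mathbb{R}\to\mathbb{R}$, so we have convergence in distribution:
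\begin{equation}\label{eq.local}
    f(G_n,v_n^*)\tod f(G^*)\qquad\mbox{for every local } f.
\end{equation}

The number of copies of a connected graph $H$ at the root is a local function. It is unbounded, however, so its mean need not converge. The main theorem of Kurauskas \cite[Theorem~2.1]{kurauskas} identifies what is missing: for graphs $H$ on $h$ vertices, it is uniform integrability of the $(h-1)$st power of the degree. The purpose of this note is to prove that theorem by a direct count. Section~\ref{sec.counts} contains the statement and the whole proof. Section~\ref{sec.applications} draws two further consequences from the same count.

We know of two earlier proofs. The original one \cite{kurauskas} truncates both the degrees and the sizes of balls, splits the exceptional copies into two classes, and applies three times the inequality of Sidorenko \cite{sidorenko},
\begin{equation}\label{eq.sidorenko}
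    \hom(H,G)\le\sum_{v\in V(G)}d_G(v)^{h-1}.
\end{equation}
Here $H$ is connected with $h$ vertices, and $\hom(H,G)$ counts the \emph{homomorphisms} from $H$ to $G$, that is, the maps $V(H)\to V(G)$ taking edges to edges. Other proofs of (\ref{eq.sidorenko}) appear in \cite{csikvarilin,levinperes,luchtrathmonch}. Janson and Kurauskas \cite[Theorem~7]{jansonkurauskas} found a simpler route to the hard implication, with a single truncation. It requires a strengthening of (\ref{eq.sidorenko}) for homomorphisms that send a given vertex to a vertex of large degree \cite[Theorems~2 and~3]{jansonkurauskas}. They obtain this from a weighted generalisation, proved by a double induction with three cases, using H\"older's inequality and a correlation inequality.

We keep the single truncation of \cite{jansonkurauskas} and dispense with these inequalities. A constant factor does not affect uniform integrability, and up to a factor $h$ the required estimate follows by assigning each copy of $H$ to its vertex of largest degree. This way of counting is not new. Czabarka, Sz\'ekely and Wagner \cite[Lemma~2]{csw} use it to bound the total number of $h$-vertex subtrees of a tree by $(h-1)!\sum_v d(v)^{h-1}$, and treating vertices in order of decreasing degree is a classical device in subgraph listing \cite{chibanishizeki}. Our contribution is the observation that this count also controls the tail of the rooted subgraph count, which is all that the theorem requires.

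\section{Subgraph counts and degree moments}
\label{sec.counts}

We use the notation of \cite{kurauskas}. An \emph{embedding} is an injective homomorphism, and $\emb(H,G)$ counts the embeddings of $H$ into $G$. The set $\cR(H)$ consists of the rooted graphs $(H,x)$ with $x\in V(H)$. For $H'=(H,x)$, the number of embeddings $\sigma$ of $H$ into $G$ with $\sigma(x)=v$ is denoted by $\emb'(H',G,v)$.

\begin{theorem}[Kurauskas \cite{kurauskas}]\label{thm.main}
    Fix an integer $h\ge2$ and suppose that $(G_n,v_n^*)\tod G^*$. Let $r^*$ be the root of $G^*$, and put $n_1=|V(G_n)|$, $d_n=d_{G_n}(v_n^*)$ and $d^*=d_{G^*}(r^*)$. If $\E(d^*)^{h-1}<\infty$, then each of the three conditions below implies the other two:
    \begin{enumerate}[(i)]
        \item $\E d_n^{h-1}\to\E(d^*)^{h-1}$;
        \item the sequence $\{d_n^{h-1}\}$ is uniformly integrable;
        \item whenever $H$ is a connected graph with $h$ vertices and $H'\in\cR(H)$,
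        \[
            n_1^{-1}\emb(H,G_n)\to\E\emb'(H',G^*,r^*).
        \]
    \end{enumerate}
\end{theorem}

The statement in \cite{kurauskas} also assumes $n_1\to\infty$, which we will not use. All of the combinatorics is in the following lemma. We write $y_+=\max(y,0)$, and $\ii$ denotes an indicator.

\begin{lemma}\label{lem.count}
    Let $H$ be a connected graph with $h\ge2$ vertices and let $H'\in\cR(H)$. For every finite graph $G$ and every $t\ge0$,
    \begin{equation}\label{eq.count}
        \sum_{v\in V(G)}\bigl(\emb'(H',G,v)-t^{h-1}\bigr)_+
        \;\le\; h\sum_{v\in V(G)}d_G(v)^{h-1}\,\ii_{d_G(v)>t}.
    \end{equation}
\end{lemma}

\begin{proof}
    For an embedding $\sigma$ of $H$ into $G$, let $\Delta(\sigma)=\max_{x\in V(H)}d_G(\sigma(x))$. For all $x\in V(H)$, $v\in V(G)$ and $s\ge0$,
    \begin{equation}\label{eq.greedy}
        \bigl|\{\sigma:\ \sigma(x)=v,\ \Delta(\sigma)\le s\}\bigr|\le s^{h-1}.
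    \end{equation}
    Indeed, list the vertices of $H$ starting from $x$ so that each later vertex has an earlier neighbour, and choose their images in this order. Each of the $h-1$ later images is adjacent to a specified, already chosen vertex of degree at most $s$, so there are at most $s$ choices for it.

    Let $N$ be the number of embeddings with $\Delta(\sigma)>t$. By (\ref{eq.greedy}) with $x$ the root of $H'$ and $s=t$, all but at most $t^{h-1}$ of the embeddings counted by $\emb'(H',G,v)$ have $\Delta(\sigma)>t$. So the left side of (\ref{eq.count}) is at most $N$.

    Now assign each of these $N$ embeddings to a pair $(x,v)$ at which its largest degree is attained, so that $\sigma(x)=v$ and $d_G(v)=\Delta(\sigma)>t$. By (\ref{eq.greedy}) with $s=d_G(v)$, the pair $(x,v)$ receives at most $d_G(v)^{h-1}$ embeddings. There are $h$ choices of $x$, so $N$ is at most the right side of (\ref{eq.count}).
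\end{proof}

Non-negative random variables $Y_1,Y_2,\dots$ are \emph{uniformly integrable} if $\sup_n\E Y_n\ii_{Y_n>a}\to0$ as $a\to\infty$. Since $\frac12\,y\,\ii_{y>2a}\le(y-a)_+\le y\,\ii_{y>a}$ for $y,a\ge0$, this is the same as
\begin{equation}\label{eq.ui}
    \sup_n\E(Y_n-a)_+\to0\qquad\mbox{as } a\to\infty.
\end{equation}
The only other ingredient is a textbook fact \cite[pp.~31--32]{billingsley}, whose proof we recall.

\begin{lemma}\label{lem.ui}
    Let $Y_1,Y_2,\dots$ be non-negative and integrable, with $Y_n\tod Y$. They are uniformly integrable precisely when $\E Y_n\to\E Y<\infty$.
\end{lemma}

\begin{proof}
    Put $\delta(a)=\limsup_n\E(Y_n-a)_+$. As each $Y_n$ is integrable, (\ref{eq.ui}) is equivalent to $\delta(a)\to0$. We have $Y_n=\min(Y_n,a)+(Y_n-a)_+$ and $\E\min(Y_n,a)\to\E\min(Y,a)$, so
    \[
        \E\min(Y,a)\le\liminf_n\E Y_n\le\limsup_n\E Y_n=\E\min(Y,a)+\delta(a).
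    \]
    If $\delta(a)\to0$, then the right side is finite for large $a$, and letting $a\to\infty$ gives $\E Y_n\to\E Y<\infty$. Conversely, if $\E Y_n\to\E Y<\infty$, then $\delta(a)=\E Y-\E\min(Y,a)\to0$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.main}}
    For $H$ and $H'$ as in (iii), put $X_n=\emb'(H',G_n,v_n^*)$ and $X^*=\emb'(H',G^*,r^*)$. Then $\E X_n=n_1^{-1}\emb(H,G_n)$. The rooted count and the degree of the root are determined by the ball of radius $h-1$, so (\ref{eq.local}) gives $X_n\tod X^*$ and $d_n^{h-1}\tod(d^*)^{h-1}$.

    \emph{(i)$\Leftrightarrow$(ii).} This is Lemma~\ref{lem.ui} for $Y_n=d_n^{h-1}$.

    \emph{(ii)$\Rightarrow$(iii).} Take $G=G_n$ in (\ref{eq.count}) and divide by $n_1$:
    \begin{equation}\label{eq.tail}
        \E(X_n-t^{h-1})_+\le h\,\E d_n^{h-1}\ii_{d_n>t}.
    \end{equation}
    By (ii), the right side tends to $0$ as $t\to\infty$, uniformly in $n$. Hence $\{X_n\}$ is uniformly integrable, and $\E X_n\to\E X^*<\infty$ by Lemma~\ref{lem.ui}.

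    \emph{(iii)$\Rightarrow$(ii).} As in \cite{kurauskas}, let $H'$ be the star with $h-1$ edges, rooted at its centre. Then $X_n=d_n(d_n-1)\cdots(d_n-h+2)$, and (iii) gives $\E X_n\to\E X^*\le\E(d^*)^{h-1}<\infty$. By Lemma~\ref{lem.ui}, $\{X_n\}$ is uniformly integrable. When $d_n\ge2h$, each of the $h-1$ factors of $X_n$ is at least $d_n/2$. So in all cases $d_n^{h-1}\le2^{h-1}X_n+(2h)^{h-1}$, and (ii) follows.
\end{proofof}

\begin{remark}
    In (ii)$\Rightarrow$(iii), the local weak limit served only to ensure that $X_n$ converges in distribution. The argument therefore also proves the more general form of this implication given in \cite[Theorem~7]{jansonkurauskas}.
\end{remark}

\section{Applications}
\label{sec.applications}

Nothing in this section is needed for Theorem~\ref{thm.main}. We state two corollaries and then prove them in Section~\ref{subsec.proofs}.

\subsection{Sequences of random graphs}

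Now let the graphs $G_n$ be random, with $v_n^*$ uniform on $V(G_n)$ given $G_n$. Expectations, including those in the definition of $(G_n,v_n^*)\tod G^*$, are taken over both the graph and its root. For a finite rooted graph $F$, let $p_r(G,F)$ be the proportion of vertices $v$ of $G$ with $B_r(G,v)\cong F$.

\begin{corollary}\label{cor.random}
    Let $h\ge2$ and $(G_n,v_n^*)\tod G^*$. Assume that $\E(d^*)^{h-1}$ and each $\E d_n^{h-1}$ are finite.
    \begin{enumerate}[(a)]
        \item Conditions (i)--(iii) of Theorem~\ref{thm.main} remain equivalent when the left side of (iii) is replaced by its expectation.
        \item Suppose that these conditions hold, and that $p_r(G_n,F)\to\pr(B_r(G^*)\cong F)$ in probability for all $r$ and $F$. Then, for all $H$ and $H'$ as in (iii),
        \[
            \E\bigl|n_1^{-1}\emb(H,G_n)-\E\emb'(H',G^*,r^*)\bigr|\to0.
        \]
    \end{enumerate}
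\end{corollary}

Finiteness of $\E d_n^{h-1}$ is automatic when $n_1$ is not random. The corresponding result in \cite{kurauskas} is Lemma~4.3, from which the limits of the clustering and assortativity coefficients are derived. There, the convergence in probability of $p_r(G_n,F)$ is assumed for part (a) as well.

\subsection{The inequality of Sidorenko}

At $t=0$, the factor $h$ in Lemma~\ref{lem.count} can be removed by the well-known tensor power trick. This recovers the tool on which the original proof was based.

\begin{corollary}[Sidorenko \cite{sidorenko}]\label{cor.sidorenko}
    Inequality (\ref{eq.sidorenko}) holds for every connected graph $H$ with $h\ge2$ vertices and every finite graph $G$.
\end{corollary}

\subsection{Proofs}
\label{subsec.proofs}

\begin{proofof}{Corollary~\ref{cor.random}}
    Define $X_n$ and $X^*$ as before, so that $\E X_n=\E\bigl(n_1^{-1}\emb(H,G_n)\bigr)$.

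    (a) Apply (\ref{eq.count}) to each realisation of $G_n$, divide by $n_1$ and take expectations. This gives (\ref{eq.tail}), whose case $t=0$ shows that each $X_n$ is integrable. The proof of Theorem~\ref{thm.main} now applies without change.

    (b) Let $F$ run over the countably many finite elements of $\cG_*$, and put $p_n(F)=p_{h-1}(G_n,F)$ and $p(F)=\pr(B_{h-1}(G^*)\cong F)$. Both $p_n$ and $p$ sum to $1$, so by dominated convergence
    \[
        \epsilon_n:=\E\sum_F|p_n(F)-p(F)|=2\sum_F\E\bigl(p(F)-p_n(F)\bigr)_+\to0.
    \]
    For $a>0$, the function $\min(\emb'(H',G,v),a)$ takes values in $[0,a]$ and is determined by $B_{h-1}(G,v)$. Splitting each rooted count $y$ as $\min(y,a)+(y-a)_+$ therefore gives
    \[
        \E\bigl|n_1^{-1}\emb(H,G_n)-\E X^*\bigr|\le a\epsilon_n+\E(X_n-a)_++\E(X^*-a)_+.
    \]
    The proof of (ii)$\Rightarrow$(iii) showed that $\{X_n\}$ is uniformly integrable and that $\E X^*<\infty$. Let $n\to\infty$ and then $a\to\infty$.
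\end{proofof}

\begin{proofof}{Corollary~\ref{cor.sidorenko}}
    Injectivity played no part in the proof of Lemma~\ref{lem.count}, so the lemma holds for homomorphisms too. With $t=0$ it reads $\hom(H,G)\le h\sum_v d_G(v)^{h-1}$. Apply this to the graph $G^m$ on the vertex set $V(G)^m$ in which two tuples are adjacent when they are adjacent in every coordinate. A homomorphism into $G^m$ is an $m$-tuple of homomorphisms into $G$, and the degree of $(v_1,\dots,v_m)$ is $d_G(v_1)\cdots d_G(v_m)$. Hence
    \[
        \hom(H,G)^m\le h\Bigl(\sum_{v\in V(G)}d_G(v)^{h-1}\Bigr)^m.
    \]
    Take $m$th roots and let $m\to\infty$.
\end{proofof}

\end{document}
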